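\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\ess}{\operatorname{spec}_{\mathrm{ess}}}

\title{Short proofs that singular continuous spectrum is generic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the six genericity theorems announced by del Rio,
Jitomirskaya, Makarov, and Simon. We cover the unit sphere of Hilbert space by
countably many balls, each too small to hold two orthogonal vectors. The theorem
on rank-one perturbations then comes down to the intermediate value theorem, and
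the theorem on almost-periodic potentials to the parity of eigenfunctions.
\end{abstract}

\maketitle

Singular continuous spectrum can be hard to exhibit for a given operator, yet in
many natural families it is typical in the sense of Baire. This is the content of
six theorems announced in \cite{DJMS} and proved in \cite{Si,DMS,JS}. The
announcement singles out two of them as the subtle ones: Theorem 5, on rank-one
perturbations, and Theorem 6, on almost-periodic operators.

The main purpose of this note is to show that those two theorems need no hard
estimates. In both, eigenvalues are excluded by a few lines of argument from
Lemma 1, whose proof is one paragraph; the reader may go straight from that lemma
to Theorem 5. So that the whole result is covered, we also prove Theorems 1--4,
without appeal to localization for random potentials. The numbering is that of
\cite{DJMS}. Only textbook facts are quoted, and each is stated where it is first
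needed.

The closest earlier work is that of Gordon. He found Theorem 5 independently
\cite{G1}, and the use of weak compactness for eigenvectors is his. He later showed
\cite{G2} that eigenvalues which occur for a topologically large set of parameters
have continuous branches. Lemma 1 is a form of that alternative. We know \cite{G2}
only from its abstract, and we claim no priority for the alternative or for its
relevance to Theorem 5; what we offer is its proof by a fixed cover, which also
keeps the eigenvectors in one ball, as Theorem 6 requires. The scheme of excluding
the two other spectral types on separate $G_\delta$'s is Simon's \cite{Si}, and
Lemma 2 is close to the treatment of it by Lenz and Stollmann \cite{LS}. Other debts
are recorded in the remarks.

We use Baire's theorem in two forms: in a complete metric space, countably many
closed sets without interior leave a dense $G_\delta$ uncovered, and countably many
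dense $G_\delta$'s meet in a dense $G_\delta$. Throughout, $\cH$ is a separable
Hilbert space, potentials are real, and $|\cdot|$ applied to a set is Lebesgue
measure.

Fix a sequence $\chi_j$ dense in the unit sphere of $\cH$, and put
\[
B_j=\{\psi\in\cH\mid \|\psi-\chi_j\|\le\tfrac13\}.
\]
These balls cover the unit sphere, omit $0$, and are weakly sequentially compact.
\emph{No two vectors in one ball are orthogonal}, since for $\psi,\psi'\in B_j$
\begin{equation}\label{ball}
|(\psi,\psi')-1|\le\tfrac13+\tfrac13+\tfrac19<1 .
\end{equation}

By a \emph{continuous family} we mean self-adjoint operators $A_s$, indexed by a
complete metric space $X$ and continuous in the strong resolvent sense. If
$A_k\to A$ in that sense and $f$ is continuous and vanishes at infinity, then
$f(A_k)^*\to f(A)^*$ strongly. Hence
\begin{equation}\label{weak}
\psi_k\to\psi\text{ weakly}\quad\Longrightarrow\quad
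f(A_k)\psi_k\to f(A)\psi\text{ weakly}.
\end{equation}
By the resolvent identity, $A+C_k\to A+C$ in the strong resolvent sense when the
bounded self-adjoint operators $C_k$ converge strongly to $C$. This includes
uniformly bounded potentials that converge pointwise.

\begin{lemma}
Let $A_s$ be a continuous family and let $\Sigma\subset\R$ be closed. The set of $s$
for which $A_s$ has no eigenvalue in $\Sigma$ is a $G_\delta$. If it is not dense,
there are a nonempty open set $U\subset X$, an index $j$, and a continuous function
$E:U\to\Sigma$ such that, for every $s\in U$, $A_s$ has an eigenvector in $B_j$ with
eigenvalue $E(s)$.
\end{lemma}

\begin{proof}
For positive integers $j,N$, let
\[
\Gamma_{j,N}=\{(s,E)\in X\times(\Sigma\cap[-N,N])\mid
A_s\psi=E\psi\text{ for some }\psi\in B_j\}.
\]
Write the eigenvalue equation as $\psi=(E-i)(A_s-i)^{-1}\psi$. Then \eqref{weak} and
the weak compactness of $B_j$ show that $\Gamma_{j,N}$ is closed. Eigenvectors with
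different eigenvalues are orthogonal, so by \eqref{ball} $\Gamma_{j,N}$ is the graph
of a function $E(s)$. A function with closed graph and values in a compact set is
continuous and has closed domain. The set in the lemma is the complement of the
union of these countably many domains. If it is not dense, one of the domains has
interior, by Baire's theorem.
\end{proof}

The same balls detect absolutely continuous (a.c.) spectrum. Let $\cA_{j,N}$ be the
class of self-adjoint $A$ for which some $\psi\in B_j$ obeys
\begin{equation}\label{ac}
\|f(A)\psi\|^2\le N\int_{-N}^N|f(E)|^2\,dE\qquad\text{for all }f\in C_c(\R).
\end{equation}

\begin{lemma}
{\rm(a)} Each $\cA_{j,N}$ is closed under strong resolvent limits, and $A$ has
a.c.\ spectrum if and only if it lies in some $\cA_{j,N}$. Thus in a continuous
family the parameters without a.c.\ spectrum form a $G_\delta$.

{\rm(b)} If $A\in\cA_{j,N}$, then $|\ess(A)\cap[-N,N]|\ge 4/(9N)$.
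\end{lemma}

\begin{proof}
Closedness follows from \eqref{weak}, since $B_j$ is weakly compact and the norm is
weakly lower semicontinuous. Condition \eqref{ac} says that the spectral measure of
$\psi$ lives on $[-N,N]$ and has a density bounded by $N$. Its mass is at least $4/9$
and the discrete spectrum is countable, which gives (b) and the ``if'' in (a).
Conversely, suppose a nonzero vector has spectral measure $g(E)\,dE$. Apply to it the
spectral projection of $\{E\mid |E|\le n,\ g(E)\le n\}$, with $n$ large, and
normalize. The result lies in some $B_j$ and obeys \eqref{ac} for large $N$.
\end{proof}

We begin with decaying potentials on $\R^\nu$ and bounded potentials on $\Z^\nu$.

\begin{theorem}
Give $C_\infty(\R^\nu)$, the continuous functions tending to zero at infinity, the
supremum norm. For $V$ in a dense $G_\delta$, the spectrum of $-\Delta+V$ contains
$(0,\infty)$ and is purely singular continuous there.
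\end{theorem}

\begin{theorem}
Let $a<b$ and give $\Omega=[a,b]^{\Z^\nu}$ the product topology. On $\ell^2(\Z^\nu)$
put $(h(v)u)(n)=\sum_{|m-n|=1}u(m)+v(n)u(n)$. For $v$ in a dense $G_\delta$, the
spectrum of $h(v)$ is $[a-2\nu,b+2\nu]$ and is purely singular continuous.
\end{theorem}

In both, a.c.\ spectrum is removed by a small periodic potential with thin spectrum.
Let $H_0$ stand for $-\Delta$ or $h(0)$.

\begin{lemma}
For all $\epsilon,N>0$ there is a continuous potential $W$ with
$\|W\|_\infty\le\epsilon$ and $|\spec(H_0+W)\cap[-N,N]|<\epsilon$.
\end{lemma}

\begin{proof}
Assume $\epsilon\le1$. Let $D$ be $H_0$ in dimension one, let $K=[-3,N+3]$, and call
a continuous potential on $\R$ or $\Z$ \emph{small} if it is bounded by
$\epsilon/\nu$. We use two facts of one-dimensional Floquet theory
(\cite[\S XIII.16]{RS}, \cite[Ch.~7]{T1}). At each energy in the spectrum of a
$p$-periodic operator there is a solution $u\ne0$ with $|u|$ $p$-periodic. And when a
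double eigenvalue of the periodic boundary problem splits under a small perturbation,
the open interval between the two eigenvalues is a gap.

\emph{Each $E$ lies outside $\spec(D+w)$ for some small $w$.} We may assume
$E\in\spec(D)$. Write $De^{ikx}=e(k)e^{ikx}$ and choose $k>0$ with
$|E-e(k)|<\epsilon/(2\nu)$; on $\Z$, take $k\in\pi\mathbb Q\cap(0,\pi)$ with
$k\ne\pi/2$. Let $w=E-e(k)+t\cos2kx$, and impose periodic conditions over a period of
$e^{ikx}$. At $t=0$, $E$ is a double eigenvalue with eigenfunctions $e^{\pm ikx}$. In
that basis, the compression of $\cos2kx$ has diagonal entries $0$ and off-diagonal
entries $\frac12$. So $E$ splits into $E\pm t/2+O(t^2)$, and lies in a gap for small
$t>0$.

By compactness there are now small $w_1,\dots,w_m$ and $\delta>0$ such that each
$E\in K$ is at distance at least $\delta$ from some $\spec(D+w_l)$. For a large integer
$L$, let $w$ be a small potential of period $p=3mL$ that equals $w_l$ on
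$[3lL-L,3lL+L]$ for $l=1,\dots,m$. Below, $C$ and $\gamma$ denote positive constants
independent of $L$ and $E$.

\emph{The set $K\cap\spec(D+w)$ is covered by $O(L)$ intervals of length
$O(e^{-\gamma L})$.} Take $E$ in this set, take $l$ as above, and put $c=3lL$. Let
$(D+w)u=Eu$, where $|u|^2$ is $p$-periodic with integral $1$ over a period. Put
$M(r)=\int_{|x-c|\le r}|u|^2$. (On $\Z$, integrals are sums.) Fix a smooth $\rho$
equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For each cutoff $\eta$ below,
$(D+w-E)\eta u=[D,\eta]u$ has norm at most $C$ times the norm of $u$ on the two closed
unit intervals where $\eta$ varies. On $\Z$ this is immediate. On $\R$ it follows from
$u''=(w-E)u$ and the inequality $\|u'\|\le C(\|u\|+\|u''\|)$ on a unit interval.

First take $\eta=\rho(r+2-|x-c|)$, with $r$ an integer in $[1,L-2]$. Since $w=w_l$ on
the support of $\eta$,
\[
\delta^2M(r)\le\|(D+w_l-E)\eta u\|^2\le C\,(M(r+2)-M(r)).
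\]
So $M(r+2)\ge(1+\delta^2/C)M(r)$, and $M(L)\le1$ gives $M(1)\le Ce^{-2\gamma L}$. Next
take $\eta=\rho(x-c)\rho(c+p-x)$. By periodicity,
\[
\|(D+w-E)\eta u\|^2\le CM(1),\qquad \|\eta u\|^2\ge1-M(1).
\]
Hence $E$ is within $Ce^{-\gamma L}$ of an eigenvalue of $D+w$ on $(0,3p)$ with
Dirichlet conditions. That operator does not depend on $E$, and by min-max it has
$O(L)$ eigenvalues below $N+4$. This gives the cover.

Finally, let $W(x)=w(x_1)+\dots+w(x_\nu)$. By separation of variables, each point of
$\spec(H_0+W)\cap[-N,N]$ is a sum of $\nu$ points of $\spec(D+w)$, and these must lie
in $K$. Such sums fill a set of measure $O(L^\nu e^{-\gamma L})$, which tends to zero.
\end{proof}

We use freely Weyl's theorem that $\ess$ is unchanged by a compact change in the
resolvent \cite[\S XIII.4]{RS}. It applies when a bounded potential tending to zero at
infinity is added to $H_0+W$.

\begin{proof}[Proof of Theorem 1]
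The essential spectrum is $[0,\infty)$ for every $V$. A smooth potential of compact
support has no positive eigenvalues \cite[Theorem XIII.58]{RS}, and such potentials are
dense. By Lemma 1 with $\Sigma=[1/n,\infty)$, $n=1,2,\dots$, there are no positive
eigenvalues for a dense $G_\delta$ of $V$.

It remains to see that the closed set $\{V\mid-\Delta+V\in\cA_{j,N}\}$ has no interior.
Otherwise it contains a closed ball of some radius $\epsilon<4/(9N)$ about a compactly
supported $V$. Take $W$ from Lemma 3, and compactly supported continuous functions
$0\le\eta_k\le1$ tending pointwise to $1$. The operators $-\Delta+V+\eta_kW$ lie in
$\cA_{j,N}$, hence so does their limit $-\Delta+V+W$. Its essential spectrum is that of
$-\Delta+W$, which contradicts Lemma 2(b).
\end{proof}

For the next two proofs, note that $\{s\mid E\in\spec(A_s)\}$ is a $G_\delta$ in any
continuous family. It is the intersection of the open sets $\{s\mid f_n(A_s)\ne0\}$,
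where $f_n(x)=\max(0,1-n|x-E|)$.

\begin{proof}[Proof of Theorem 2]
The potentials that agree with a given $v_0\in\Omega$ off a finite set are dense, and
all have the essential spectrum of $h(v_0)$. Taking $v_0$ constant, we see that each
$E\in[a-2\nu,b+2\nu]$ is in $\spec(h(v))$ for a dense $G_\delta$ of $v$. Intersecting
over rational $E$ shows that the spectrum is generically this interval, since it is
never larger. Taking $v_0=\frac12(a+b)+W$, with $W$ from Lemma 3, we can make
$|\spec(h(v_0))|$ as small as we like. By Lemma 2, each closed set
$\{v\mid h(v)\in\cA_{j,N}\}$ therefore has no interior.

By Lemma 1, it remains to find a dense set of $v$ without eigenvalues. Periodic $v$ will
do, by the following standard argument. Let $v$ have period $q$ in each variable, and let
$h(v)u=Eu$ with $u\in\ell^2$. For $n\in(\Z/q\Z)^\nu$ and $z$ in the $\nu$-torus, put
$\hat u_n(z)=\sum_{m\equiv n}u(m)z^{-m}$. For a.e.\ $z$, the vector $\hat u(z)$ is
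annihilated by the matrix $\sum_l(z_lS_l+z_l^{-1}S_l^{-1})+v-E$, where the $S_l$ are the
cyclic shifts. The determinant is a Laurent polynomial in $z_1$ with top coefficient
$\det S_1=\pm1$, so it is nonzero a.e. Thus $u=0$.
\end{proof}

\begin{remark}
Lemma 3 takes the place of the localization and scattering theory usually invoked for
these theorems, and it is not used again. Its content is known. Stringing together
potentials with different gaps is Avila's idea \cite{Av}; it was carried to the
continuum in \cite{DFL} and to sums over coordinates in \cite{DFG}. We have given a
proof by cutoffs so that nothing is borrowed from those papers.
\end{remark}

The next two theorems concern abstract operators.

\begin{theorem}
Let $a>0$ and $\dim\cH=\infty$. Let $X_a$ consist of the self-adjoint $A$ with
$\|A\|\le a$, in the completely metrizable topology of strong convergence. For $A$ in a
dense $G_\delta$, the spectrum is $[-a,a]$ and is purely singular continuous.
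\end{theorem}

\begin{proof}
These operators form a $G_\delta$, by Lemmas 1 and 2 and the note before the proof of
Theorem 2. There is at least one, $S$: take multiplication by $x$ in $L^2$ of a weighted
sum of Cantor measures, one on each rational subinterval of $[-a,a]$. We show that the
unitary conjugates of $S$ are dense. Given $A\in X_a$ and vectors $\xi_1,\dots,\xi_m$,
let $Q$ project onto the span of all the $\xi_k$ and $A\xi_k$, so that
$QAQ\xi_k=A\xi_k$. Choose an orthonormal basis $e_1,\dots,e_n$ of that span with
$QAQe_l=E_le_l$. Since $E_l\in[-a,a]=\ess(S)$, for any $\epsilon>0$ there are orthonormal
$f_l$ with $\|(S-E_l)f_l\|<\epsilon$. A unitary $T$ with $Tf_l=e_l$ then satisfies
$\|(TST^*-A)\xi_k\|\le\epsilon\sqrt n\,\|\xi_k\|$.
\end{proof}

\begin{theorem}
Let $A$ be self-adjoint, and give the self-adjoint Hilbert--Schmidt operators the
Hilbert--Schmidt norm. For $C$ in a dense $G_\delta$, $\cH$ is the closed span of the
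singular continuous subspace of $A+C$ and the eigenvectors belonging to its discrete
spectrum.
\end{theorem}

\begin{proof}
The conclusion says that $A+C$ has no a.c.\ spectrum and no eigenvalue in the fixed
closed set $\ess(A)$. By Lemmas 1 and 2 this defines a $G_\delta$. By the Weyl--von
Neumann theorem \cite[Theorem X.2.1]{Ka}, $A+C$ has an orthonormal basis of eigenvectors
for a dense set of $C$. A further small diagonal perturbation makes the eigenvalues
distinct, and then any unit vector with no zero coordinate is cyclic. Let $P$ project
onto it. Theorem 5(ii) below, whose proof is independent of this one, gives arbitrarily
small $\lambda$ for which $A+C+\lambda P$ has no eigenvalue in
$\spec(A+C)\supset\ess(A)$. This operator has no a.c.\ spectrum either, because a
finite-rank change in the resolvent preserves the a.c.\ part up to unitary equivalence
\cite[Theorem XI.9]{RS}.
\end{proof}

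\begin{remark}
The use of one dense conjugacy class in Theorem 3 follows Halmos's conjugacy lemma in
ergodic theory; for unitary operators, compare \cite{CN}.
\end{remark}

We come to rank-one perturbations. One proof serves for both of the following settings.
\begin{itemize}
\item[(a)] $A_0$ is self-adjoint with cyclic unit vector $\varphi$, and
$A_\lambda=A_0+\lambda(\varphi,\cdot\,)\varphi$ for $\lambda\in\R$.
\item[(b)] $H_\theta$ is $-d^2/dx^2+V$ on $[0,\infty)$, limit point at infinity, with the
boundary condition $b_\theta(u):=u(0)\cos\theta+u'(0)\sin\theta=0$. Fix $\theta_0$ and
put $A_\lambda=H_{\theta_0+\lambda}$ for $\lambda\in\R/\pi\Z$. Let $\varphi\ne0$ be an
$L^2$ solution of $-\varphi''+V\varphi=i\varphi$. The eigenfunction expansion of $A_0$
sends $\varphi$ to a multiple of $(E-i)^{-1}$, so $\varphi$ is cyclic for $A_0$
\cite[\S9.3]{T2}.
\end{itemize}

\begin{theorem}
In either setting, let $\Sigma=\spec(A_0)$.
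\begin{itemize}
\item[(i)] Some dense $G_\delta$ in $\Sigma$ contains no eigenvalue of any $A_\lambda$
with $\lambda\ne0$.
\item[(ii)] For $\lambda$ in a dense $G_\delta$, $A_\lambda$ has no eigenvalue in
$\Sigma$.
\end{itemize}
In particular, suppose that $\Sigma$ contains an interval $[a,b]$ on which $A_0$ has no
a.c.\ component. Then some dense $G_\delta$ in $[a,b]$ contains no eigenvalue of any
$A_\lambda$, and for $\lambda$ in a dense $G_\delta$ the spectrum of $A_\lambda$ contains
$[a,b]$ and is purely singular continuous there.
\end{theorem}

\begin{proof}
We first check two algebraic facts:
\begin{itemize}
\item[($\alpha$)] two different $A_\lambda$ have no eigenvalue in common;
\item[($\beta$)] if $E$ is an eigenvalue of $A_\lambda$ and $\lambda\ne0$, then
$\varphi\in\operatorname{Ran}(A_0-E)$.
\end{itemize}
Let $A_\lambda\psi=E\psi$ with $\psi\ne0$. In setting (a),
$(A_0-E)\psi=-\lambda(\varphi,\psi)\varphi$. Here $(\varphi,\psi)\ne0$, since otherwise
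$\psi$ would be an eigenvector of $A_0$ orthogonal to a cyclic vector. This gives
($\beta$). If $\psi'$ is an eigenvector of $A_{\lambda'}$ with the same eigenvalue, then
$(\lambda-\lambda')(\psi',\varphi)(\varphi,\psi)=0$, which gives ($\alpha$).

In setting (b), ($\alpha$) holds because an $L^2$ solution at energy $E$ is unique up to
a factor, and so determines $\theta$ modulo $\pi$. Since $i$ is not an eigenvalue,
$b_\theta(\varphi)\ne0$, and
\[
(H_\theta-i)^{-1}f=g-c\varphi,\qquad\text{where }
g=(A_0-i)^{-1}f,\quad c=b_\theta(g)/b_\theta(\varphi).
\]
So the family is continuous, and its resolvents differ by rank one. Taking $f=\psi$ gives
$(A_0-E)g=\psi-(E-i)g=-(E-i)c\varphi$. If $\lambda\ne0$, then $c\ne0$ by ($\alpha$), and
($\beta$) follows.

(i) Let $\mu$ be the spectral measure of $\varphi$ for $A_0$. Its support is $\Sigma$, by
cyclicity. Put
\[
G(E)=\int\frac{d\mu(x)}{(x-E)^2}\in(0,\infty].
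\]
If $\varphi=(A_0-E)g$, then $G(E)\le\|g\|^2$. So by ($\beta$), the set
$\{G=\infty\}\subset\Sigma$ contains no eigenvalue of any $A_\lambda$ with $\lambda\ne0$.
It is a $G_\delta$, since $G$ is lower semicontinuous by Fatou's lemma. To see that it is
dense in $\Sigma$, take a compact interval $J$ with $|J|>0$ and $\mu(J)>0$. Bisect it
repeatedly, each time keeping a closed half of largest $\mu$-measure. The resulting
intervals $J_k$ shrink to a point $E\in J$, and
\[
G(E)\ge\mu(J_k)/|J_k|^2\ge2^k\mu(J)/|J|^2\to\infty .
\]

(ii) If this fails, Lemma 1 gives a continuous eigenvalue $E(\lambda)\in\Sigma$ on an
open interval of $\lambda$'s, which we may take to omit $0$. By ($\alpha$) it is not
constant. Its values therefore fill an interval in $\Sigma$, and this contradicts (i).

For the last statement, intersect the set in (i) with $[a,b]$ and delete the countably
many eigenvalues of $A_0$. The rest follows from (ii), since a rank-one change in the
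resolvent preserves the essential spectrum and the a.c.\ part.
\end{proof}

\begin{remarks}
1. The function $G$ and the facts ($\alpha$), ($\beta$) are the elementary part of the
theory of Aronszajn \cite{Ar} and Donoghue \cite{Do}. That $\{G=\infty\}$ is a dense
$G_\delta$ in $\Sigma$ is Theorem 2.1 of \cite{DMS}. Bisection proves it without boundary
values of the Borel transform of $\mu$.

2. The difficulty has been to pass from energies, in (i), to coupling constants, in (ii).
In \cite{DMS} this is done by cutting $\{G<\infty\}$ into pieces on which difference
quotients of the Borel transform can be estimated. The method of \cite{G1}, as presented
recently in \cite{RR}, selects a minimal compact set of eigenvectors by Zorn's lemma,
finds a point of it where the norm is weakly continuous, and localizes there. Here
inequality \eqref{ball} replaces all of those steps.
\end{remarks}

Finally, let $V$ be a Bohr almost-periodic function on $\R$ or $\Z$. Its hull $\Omega$ is
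the closure of its translates in the supremum norm. For $\omega\in\Omega$ put
$H_\omega=D+\omega$, where as before $Du=-u''$ on $\R$ and $(Du)(n)=u(n+1)+u(n-1)$ on
$\Z$. Since there are arbitrarily large almost periods, the translates
$\omega(\,\cdot-t)$ with $t\ge T$ are dense in $\Omega$, for every $\omega\in\Omega$ and
every $T$.

\begin{theorem}
Suppose that $V$ is even.
\begin{itemize}
\item[(a)] For $\omega$ in a dense $G_\delta$, $H_\omega$ has no eigenvalues.
\item[(b)] If some $H_{\omega_0}$ has no a.c.\ spectrum, then for $\omega$ in a dense
$G_\delta$ the spectrum of $H_\omega$ is purely singular continuous.
\end{itemize}
\end{theorem}

\begin{proof}
(a) If not, Lemma 1 gives a ball $B_j$ that contains an eigenvector of $H_\omega$ for
every $\omega$ in a nonempty open set. So for arbitrarily large $t$, the operator
$D+V(\,\cdot-t)$ has an eigenvector $\psi_t\in B_j$. This operator commutes with the
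reflection $(R_tu)(x)=u(2t-x)$. Its eigenvalues are simple, because the Wronskian of two
eigenfunctions with the same eigenvalue is constant and integrable, hence zero. Therefore
$R_t\psi_t=\pm\psi_t$, and
\[
\tfrac23\le|(\chi_j,\psi_t)|=|(\chi_j,R_t\psi_t)|\le|(\chi_j,R_t\chi_j)|+\tfrac13 .
\]
But $(\chi_j,R_t\chi_j)\to0$ as $t\to\infty$, as one sees by approximating $\chi_j$ with
functions of compact support. This is a contradiction.

(b) By Lemma 2(a), the $\omega$ without a.c.\ spectrum form a $G_\delta$. It contains the
translates of $\omega_0$, so it is dense. Intersect it with the set in (a).
\end{proof}

\begin{remark}
The idea that distant centers of symmetry destroy eigenvalues is due to Jitomirskaya and
Simon \cite{JS}. They work with potentials that are symmetric up to exponentially small
errors, and control those errors by Wronskian and transfer matrix estimates. Lemma 1 lets
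us look only at exactly symmetric potentials, so there are no errors to control. Their
argument does give something that Theorem 6 does not assert and ours does not provide: an
explicit condition on $\omega$ that excludes eigenvalues.
\end{remark}

\begin{example}
On $\Z$, take the potentials $\lambda\cos(\pi\alpha n+\theta)$ with $\alpha$ irrational
and $|\lambda|>2$. The Lyapunov exponent is positive, so there is no a.c.\ spectrum for
a.e.\ $\theta$ \cite[Chs.~9, 10]{CFKS}. By Theorem 6, the spectrum is purely singular
continuous for a dense $G_\delta$ of $\theta$.
\end{example}

\end{document}
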